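\documentclass[10pt]{article}
\usepackage[hmargin=1.4in, vmargin={1.3in, 1.5in}]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate, sectsty}
\allsectionsfont{\normalsize}

\DeclareMathOperator{\colim}{colim}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\thg}{{\mathord{\text{--}}}}
\newcommand{\spn}[1]{\langle{#1}\rangle}
\newcommand{\C}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Pow}{{\mathcal P}}
\newcommand{\Ar}[1]{{{#1}^\mathbf{2}}}
\newcommand{\ro}[1]{{#1}^{\square}}
\newcommand{\On}{\cat{On}}
\newcommand{\Set}{\cat{Set}}
\newcommand{\wfs}{w.f.s.}
\newcommand{\nwfs}{n.w.f.s.}
\newcommand{\Ll}{\mathsf L}
\newcommand{\Rr}{\mathsf R}
\newcommand{\Lmap}{\mathsf L\text-\cat{Map}}
\newcommand{\Rmap}{\mathsf R\text-\cat{Map}}

\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
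\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Prop]{Definition}
\newtheorem{Rk}[Prop]{Remark}
\newtheorem{Ex}[Prop]{Example}

\begin{document}

\title{The algebraic small object argument\\ under Quillen's hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Quillen's small object argument asks only that the domains of the generating maps be
small relative to cell complexes. Garner's algebraic version of it, which produces a natural weak
factorisation system, has so far required more. We show that nothing more is needed: for a set of
generators whose domains preserve the colimits of cell complexes of length $\kappa$, Garner's
construction converges at stage $\kappa$. In particular, every cofibrantly generated model category
carries an algebraic model structure.

We then give a necessary and sufficient condition for convergence, and prove that whenever the
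construction converges, the left maps of the resulting system are precisely the retract equalisers
of cell complexes. This answers a question left open by Garner. Finally, we give counterexamples to
the natural strengthenings of these results.
\end{abstract}

\section{Introduction}
A set $J$ of maps in a cocomplete category $\C$ gives us two ways of factorising a map $f \colon X
\to Y$. In Quillen's \emph{small object argument} \cite{Quillen}, one glues onto $X$ a cell for each
lifting problem of $J$ against $f$, and repeats transfinitely. In Garner's \emph{algebraic small
object argument} \cite{Ga07, Ga09}, one does the same, but never allows a problem to acquire two
solutions: when two problems come to coincide, the cells which solve them are identified. The first
method yields a weak factorisation system (\wfs). The second yields a \emph{natural} weak
factorisation system (\nwfs) in the sense of \cite{GT}, nowadays also called an algebraic one, and
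indeed the free such on $J$.

The identifications appear to come at a price. Quillen's argument, in its usual modern form
\cite[\S 2.1]{Hovey}, needs the domains of $J$ to be small relative to \emph{cell complexes}. But
the connecting maps of Garner's sequence need not be cell complexes, and so the main existence
result of \cite{Ga07} assumes that the domains are small either relative to all maps, or relative to
the right class of a cowellpowered orthogonal factorisation system.

Later work has enlarged the supply of generators to small categories \cite{Ga09} and double
categories \cite{BG}, and has made the construction constructive \cite{BBS, vdB}, but it has not
removed this discrepancy. The closest result is that of Cavallo and Sattler \cite{CS}, who ask for
smallness relative to a class of maps called a \emph{backdrop}; this class must still accommodate
the identifications. When the cell complexes are monic there is nothing to identify, as is exploited
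in \cite{Nikolaus}. For the general case, Blumberg and Riehl \cite[\S 3]{BR} point out the
discrepancy and build Garner's hypotheses into what they mean by a cofibrantly generated model
category, and Riehl's construction of algebraic model structures \cite{Riehl} carries the same
proviso.

Our first result, Proposition~\ref{main}, is that \emph{Quillen's hypothesis suffices, and at the
same ordinal}: if the domains of $J$ are small for cell complexes of length $\kappa$, then Garner's
sequence converges at $\kappa$. It follows that every cofibrantly generated model category is an
algebraic model category. In Section~\ref{Sec:bounds} we dispense with smallness altogether, and show
that the sequence converges at $f$ \emph{if and only if} the chosen fillers of some factorisation of
$f$ can be realised as cells of a single cell complex.

This criterion lets us settle the problem with which \cite{Ga07} closes. It is shown there that each
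retract equaliser of a cell complex is a left map of the \nwfs, and the converse is left open.
Athorne \cite{At12, At14} identifies the left maps with cell complexes for the standard generators
of $\cat{Top}$, and more generally when the generators are inclusions of a suitable kind. Cavallo and
Sattler \cite{CS} build left maps from the generators by operations which are more liberal than cell
attachment, and note that they do not obtain a characterisation. We prove in
Proposition~\ref{characterise} that \emph{whenever the sequence converges, the left maps are
precisely the retract equalisers of cell complexes}. This applies in particular under either of the
hypotheses of \cite{Ga07}. The route proposed in \cite[\S 6.4]{Ga07} was to show that the cofree left
maps are themselves cell complexes. That turns out to be false, but they are retracts of cell
complexes in the category of left maps, and this is enough.

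Section~\ref{Sec:examples} marks out the limits of these results. It gives a set of maps to which
Proposition~\ref{main} applies although the existence theorems of \cite{Ga07, Ga09, CS} do not. It
also shows that the mere existence of cellular factorisations does not produce a \nwfs, and that the
characterisation of left maps can fail without convergence. Our results concern \emph{sets} of
generators, and necessarily so: Quillen's hypothesis is insufficient already for a category of
generators with one non-identity arrow.

\section{Lifting data, cell complexes and algebraic chains}\label{Sec:prelim}
Throughout, $\C$ is a locally small, cocomplete category and $J$ is a set of maps in it. As in
\cite{Ga07}, we write $\On$ for the ordinals below the inaccessible cardinal which bounds the small
sets. We use the axiom of choice freely.

\subsection{Natural weak factorisation systems}
A \defn{problem} for a map $g \colon C \to D$ is a triple $x = (j_x, h_x, k_x)$, where $j_x \colon
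A_x \to B_x$ lies in $J$ and $(h_x, k_x) \colon j_x \to g$ is a commutative square. The problems form
a set $S_g$. By \defn{lifting data} for $g$ we mean a choice of diagonal filler $\delta(x) \colon B_x
\to C$ for each $x \in S_g$, and we call the pair $(g, \delta)$ an \defn{algebra}. A morphism of
algebras is a square $(m, n) \colon g \to g'$ with $m\,\delta(x) = \delta'(j_x, mh_x, nk_x)$ for all
$x$. We obtain a category $\ro J$ and a forgetful functor $U_J \colon \ro J \to \Ar \C$.

A \nwfs\ $(\Ll, \Rr)$ consists of a functorial factorisation
\[X \xrightarrow{\lambda_f} Ef \xrightarrow{\rho_f} Y\]
together with a comonad structure $\Ll$ on $f \mapsto \lambda_f$ and a monad structure $\Rr$ on $f
\mapsto \rho_f$, related by a distributive law \cite[\S 2]{Ga07}. The coalgebras $(f, s \colon Y \to
Ef)$ form the category $\Lmap$ of \defn{$\Ll$-maps}, and the algebras $(g, p \colon Eg \to C)$ form the
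category $\Rmap$ of \defn{$\Rr$-maps}. We write $(\lambda_f, \sigma_f)$ for the cofree $\Ll$-map and
$(\rho_f, \pi_f)$ for the free $\Rr$-map on $f$. Colimits of $\Ll$-maps are computed in $\Ar \C$, and
$\Ll$-maps can be composed and pushed out \cite[\S 6]{Ga07}.

Each square $(h, k)$ from an $\Ll$-map $(f, s)$ to an $\Rr$-map $(g, p)$ has a \defn{canonical filler}
$p \cdot E(h, k) \cdot s$. We need three standard facts about these \cite[\S 2]{BG}:
\begin{enumerate}[(F1)]
\item Canonical fillers are natural in morphisms of $\Ll$-maps and of $\Rr$-maps.
\item The canonical filler for a composite of two $\Ll$-maps is found by filling against the first and
then against the second.
\item The structure map $s$ is the canonical filler of $(\lambda_f, 1) \colon (f, s) \to (\rho_f,
\pi_f)$.
\end{enumerate}
If each $j \in J$ is given an $\Ll$-map structure, then canonical fillers define a functor $\Rmap \to
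\ro J$. The \nwfs\ is \defn{cofibrantly generated} by $J$ when this functor is an isomorphism, and in
that case we identify $\Rr$-maps with algebras. The following is known.

\begin{Prop}\label{adjoint}
If $U_J$ has a left adjoint, then there is a \nwfs\ cofibrantly generated by $J$. It is free on $J$,
in that morphisms from it to any \nwfs\ $(\Ll', \Rr')$ correspond to choices of $\Ll'$-map structure on
the elements of $J$.
\end{Prop}

Indeed, $U_J$ is then strictly monadic by Beck's theorem, so that \cite[Theorem 6]{BG} applies to the
double category of algebras; see \cite[\S 5]{BG}. Freeness follows from cofibrant generation by the
Appendix of \cite{Ga09}.

\subsection{Cell complexes}
A \defn{cell complex} $c \colon X \to W$ of \defn{length} $\nu$ is a continuous chain
$(W_\gamma)_{\gamma \leqslant \nu}$ from $W_0 = X$ to $W_\nu = W$, in which each $W_\gamma \to W_{\gamma+1}$
is presented as a pushout of a coproduct of maps in $J$. The summands of these coproducts are the
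\defn{cells}. Each cell $a$ has a \defn{shape} $j_a \colon A_a \to B_a$ in $J$ and a
\defn{characteristic map} $b_a \colon B_a \to W$. For any chain $Z$, we write $Z_{\alpha, \beta} \colon
Z_\alpha \to Z_\beta$ for the connecting maps.

\begin{Lem}\label{cellularfiller}
Let $c$ be a cell complex and $(g, \delta)$ an algebra. Each square $(h, k) \colon c \to g$ has a
unique filler $\ell$ such that
\begin{equation}\label{eq:cellular}
\ell\, b_a = \delta(j_a,\ \ell b_a j_a,\ k b_a) \qquad \text{for every cell $a$.}
\end{equation}
\end{Lem}
\begin{proof}
If $a$ is attached to $W_\gamma$, then $b_a j_a$ factors through $W_\gamma$. So \eqref{eq:cellular}
prescribes exactly one extension of $\ell$ from $W_\gamma$ to $W_{\gamma + 1}$, and we conclude by
induction.
\end{proof}
We call $\ell$ the \defn{cellular filler}. By uniqueness, it is natural in morphisms of algebras.

From now on we fix a map $f \colon X \to Y$ and, unless we say otherwise, work in $\C / Y$. We write
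$S(Z)$ for the set of problems for the structure map $Z \to Y$, and $tx \in S(Z')$ for the image of
$x \in S(Z)$ under $t \colon Z \to Z'$. Each cell of a complex over $Y$ is attached along a problem $y
\in S(W_\gamma)$. \defn{Quillen's sequence} $Q \colon \On \to \C / Y$ is the continuous chain with $Q_0 =
X$ in which $Q_{\gamma+1}$ has one new cell $\chi(y) \colon B_y \to Q_{\gamma + 1}$ for each $y \in
S(Q_\gamma)$.

\subsection{The free chain}
It is convenient to describe Garner's sequence by a universal property. This point of view goes back
to Koubek and Reiterman \cite{KR}; see also \cite[Appendix A]{Bourke} and \cite{BBS}.

\begin{Defn}
An \defn{algebraic chain} is a functor $Z \colon \On \to \C / Y$ together with, for each $\alpha$ and
each $x \in S(Z_\alpha)$, a filler $\phi_\alpha(x) \colon B_x \to Z_{\alpha+1}$ of the problem $Z_{\alpha,
\alpha+1}x$, such that
\begin{equation}\label{eq:chain}
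\phi_\alpha(Z_{\beta, \alpha}x) = Z_{\beta+1, \alpha+1}\,\phi_\beta(x) \qquad \text{for $\beta < \alpha$ and
$x \in S(Z_\beta)$.}
\end{equation}
A morphism of algebraic chains is a natural transformation $t$ with $t_{\alpha+1}\phi_\alpha(x) =
\phi_\alpha(t_\alpha x)$ for all $\alpha$ and $x$.
\end{Defn}

Any algebra with codomain $Y$ gives a constant algebraic chain. The \defn{free chain} $X_\bullet$ on
$f$ starts from $X_0 = X$ and takes colimits at limit ordinals. It obtains $X_{\alpha+1}$ from
$X_\alpha$ by freely adjoining a filler $\phi_\alpha(x)$ for each $x \in S(X_\alpha)$, subject to the
relations \eqref{eq:chain}. In particular, a map out of $X_{\alpha + 1}$ is determined by its
composites with $X_{\alpha, \alpha+1}$ and with the $\phi_\alpha(x)$.

This is the sequence of \cite[\S 5.3]{Ga07}, evaluated at $f$. Indeed, $X_{\alpha+1}$ is constructed
there by adjoining a filler for each problem and then taking a coequaliser. For limit $\alpha$, this
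coequaliser imposes \eqref{eq:chain} for all $\beta < \alpha$. For $\alpha = \beta + 1$, it imposes
\eqref{eq:chain} for this $\beta$, and the other instances follow by induction.

The chain \defn{converges at $\alpha$} if $X_{\alpha, \alpha+1}$ is invertible. All later connecting
maps are then invertible, and $X_\alpha \to Y$, with the lifting data $X_{\alpha,
\alpha+1}^{-1}\phi_\alpha$, is the free algebra on $f$ \cite[\S 14]{Kelly}. So if the chain converges
for every $f$, then Proposition~\ref{adjoint} applies.

\begin{Lem}\label{freechain}
For any algebraic chain $Z$, each map $X \to Z_0$ extends uniquely to a morphism of algebraic chains
$t \colon X_\bullet \to Z$.
\end{Lem}
\begin{proof}
At limit ordinals, $t$ is forced by naturality. At $\alpha + 1$, it must restrict to $Z_{\alpha,
\alpha+1}t_\alpha$ on $X_\alpha$ and send $\phi_\alpha(x)$ to $\phi_\alpha(t_\alpha x)$. This respects the
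relations, because \eqref{eq:chain} holds in $Z$.
\end{proof}

Any cell complex $X \to W$ over $Y$, of length $\nu$ say, can be compared with the free chain. We
define a natural family $q_\gamma \colon W_\gamma \to X_\gamma$ by taking $q_0 = 1_X$ and letting
$q_{\gamma+1}$ send a cell attached along $y \in S(W_\gamma)$ to $\phi_\gamma(q_\gamma y)$. By
\eqref{eq:chain}, if a cell $a$ is attached along a problem whose image in $S(W)$ is $y$, then
\begin{equation}\label{eq:compare}
X_{\nu, \nu+1}\, q_\nu\, b_a = \phi_\nu(q_\nu y)\text.
\end{equation}

\section{Convergence under Quillen's hypothesis}\label{Sec:main}
\begin{Defn}
Let $\kappa$ be a limit ordinal. We say that $J$ is \defn{$\kappa$-small for cell complexes} if, for
each domain $A$ of a map in $J$ and each cell complex $W$ of length $\kappa$, the canonical map
$\colim_{\gamma < \kappa} \C(A, W_\gamma) \to \C(A, W_\kappa)$ is bijective.
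\end{Defn}
If the domains of $J$ are small relative to $J$-cell in the sense of \cite[\S 2.1]{Hovey}, then this
holds for every sufficiently large regular $\kappa$. Our main result is as follows.

\begin{Prop}\label{main}
If $J$ is $\kappa$-small for cell complexes, then the free chain on every map converges at $\kappa$.
Consequently the \nwfs\ cofibrantly generated by $J$ exists, and is free on $J$.
\end{Prop}

The hypothesis says nothing directly about the chain $X_\bullet$. Our plan is therefore to exhibit
$X_\kappa$ as a retract of $Q_\kappa$, about which it does say something. We assume the hypothesis
until the proof is complete. Since $S(Z)$ is a coproduct of fibres of the maps $\C(A, Z) \to \C(A,
Y)$, we have $S(W_\kappa) = \colim_{\gamma < \kappa} S(W_\gamma)$ for each cell complex $W$ of length
$\kappa$ over $Y$.

Given $y \in S(Q_\gamma)$, let us say that $b' \colon B_y \to Q_{\gamma+1}$ is a \defn{cell for $y$} if
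$b' = Q_{\beta+1, \gamma+1}\chi(y_0)$ for some $\beta \leqslant \gamma$ and some $y_0 \in S(Q_\beta)$ with
image $y$. By \eqref{eq:chain}, the comparison maps $q_\gamma \colon Q_\gamma \to X_\gamma$ then satisfy
\begin{equation}\label{eq:cellfor}
q_{\gamma+1}\, b' = \phi_\gamma(q_\gamma y)\text.
\end{equation}
For each $y \in S(Q_\kappa)$, choose $\beta < \kappa$ and a preimage $y_0 \in S(Q_\beta)$, and put $\delta(y)
= Q_{\beta+1, \kappa}\chi(y_0)$. This makes $Q_\kappa$ an algebra. Any two preimages of $y$ agree at some
stage below $\kappa$, and so:
\begin{itemize}
\item[$(\ast)$] If $y \in S(Q_\gamma)$ with $\gamma < \kappa$, then for all sufficiently large $\gamma' <
\kappa$ we have $\delta(Q_{\gamma, \kappa}y) = Q_{\gamma'+1, \kappa}\,b'$, where $b'$ is a cell for
$Q_{\gamma, \gamma'}y$.
\end{itemize}
Lemma~\ref{freechain} now gives compatible maps $r_\alpha \colon X_\alpha \to Q_\kappa$ under $X$, with
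$r_{\alpha+1}\phi_\alpha(x) = \delta(r_\alpha x)$. We would like to have $q_\kappa r_\kappa = 1$. The difficulty
is that $r_\alpha$ need not factor through any stage of $Q_\kappa$. The next lemma says that it behaves
as though it did, as long as we look at one problem at a time.

\begin{Lem}\label{key}
Let $\alpha < \kappa$ and $x \in S(X_\alpha)$. Then there are $\gamma$ with $\alpha \leqslant \gamma < \kappa$
and $y \in S(Q_\gamma)$ such that $Q_{\gamma, \kappa}y = r_\alpha x$ and $q_\gamma y = X_{\alpha, \gamma}x$.
\end{Lem}

For the proof, we write $X_\alpha$ as a retract of a further cell complex of length $\kappa$, in which
each cell is postponed until the identifications that it needs have taken place. The idea of
rescheduling cells in order to bring a smallness hypothesis to bear is familiar from \cite{MRV}.

\begin{proof}
Call $b$ an \defn{old filler} of a problem $x' \in S(X_\alpha)$ if $b = X_{\beta+1, \alpha}\phi_\beta(x_0)$ for
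some $\beta < \alpha$ and some $x_0 \in S(X_\beta)$ with image $x'$. By \eqref{eq:chain}, we then have
\begin{equation}\label{eq:old}
X_{\alpha, \gamma+1}\, b = \phi_\gamma(X_{\alpha, \gamma}x') \qquad \text{for all $\gamma \geqslant \alpha$.}
\end{equation}

We first construct a cell complex $X \to N_\kappa$, a cocone $n_\gamma \colon N_\gamma \to X_\alpha$ and a
natural family $t_\gamma \colon N_\gamma \to Q_\gamma$, all under $X$, such that
\begin{equation}\label{eq:agree}
q_\gamma\, t_\gamma = X_{\alpha, \gamma}\, n_\gamma \qquad \text{for $\alpha \leqslant \gamma \leqslant \kappa$.}
\end{equation}
For $\gamma \leqslant \alpha$ we take $N_\gamma = X$, and at limit ordinals we take colimits. For $\gamma
\geqslant \alpha$, we form $N_{\gamma+1}$ by attaching a cell along $z$ for each triple $(z, b, b')$ in
which $z \in S(N_\gamma)$, $b$ is an old filler of $n_\gamma z$, and $b'$ is a cell for $t_\gamma z$. We let
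$n_{\gamma+1}$ send this cell to $b$, and $t_{\gamma+1}$ send it to $b'$. Then \eqref{eq:agree} persists,
since \eqref{eq:cellfor} and \eqref{eq:old} give
\[q_{\gamma+1}b' = \phi_\gamma(q_\gamma t_\gamma z) = \phi_\gamma(X_{\alpha, \gamma}n_\gamma z) = X_{\alpha,
\gamma+1}b\text.\]

Next, suppose that $z \in S(N_\kappa)$ and that $b$ is an old filler of $n_\kappa z$. By smallness, $z$
comes from some $z_\gamma \in S(N_\gamma)$ with $\alpha \leqslant \gamma < \kappa$. By $(\ast)$, after
increasing $\gamma$ we may suppose that $\delta(t_\kappa z)$ is the image of a cell $b'$ for $t_\gamma
z_\gamma$. The cell of $N_\kappa$ indexed by $(z_\gamma, b, b')$ is then a filler $d(z, b)$ of $z$ with
\begin{equation}\label{eq:d}
n_\kappa\, d(z, b) = b \qquad \text{and} \qquad t_\kappa\, d(z, b) = \delta(t_\kappa z)\text.
\end{equation}
We fix one such filler for each pair $(z, b)$.

We now define compatible maps $s_\beta \colon X_\beta \to N_\kappa$ under $X$, for $\beta \leqslant \alpha$,
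which satisfy
\begin{equation}\label{eq:s}
n_\kappa s_\beta = X_{\beta, \alpha} \qquad \text{and} \qquad t_\kappa s_\beta = r_\beta\text.
\end{equation}
Only the successor step needs comment. For $x_0 \in S(X_\beta)$ we put
\[s_{\beta+1}\,\phi_\beta(x_0) = d\big(s_\beta x_0,\ X_{\beta+1, \alpha}\phi_\beta(x_0)\big)\text,\]
which makes sense by the first equation of \eqref{eq:s}. If $x_0$ is the image of a problem at an
earlier stage, then both arguments of $d$ are the same as they were for that problem. Hence the
relations \eqref{eq:chain} are respected and $s_{\beta+1}$ is well defined. It satisfies \eqref{eq:s}
by \eqref{eq:d}.

Finally, by smallness again, $s_\alpha x$ comes from some $z \in S(N_\gamma)$ with $\alpha \leqslant \gamma
< \kappa$. Put $y = t_\gamma z$. Then $Q_{\gamma, \kappa}y = t_\kappa s_\alpha x = r_\alpha x$, whilst $q_\gamma y =
X_{\alpha, \gamma}n_\gamma z = X_{\alpha, \gamma}n_\kappa s_\alpha x = X_{\alpha, \gamma}x$.
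\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
We show by induction that $q_\kappa r_\alpha = X_{\alpha, \kappa}$ for $\alpha \leqslant \kappa$. The zero and
limit cases are clear. For the successor case, let $\alpha < \kappa$ and $x \in S(X_\alpha)$, and take
$\gamma$ and $y$ as in Lemma~\ref{key}. The conclusion of that lemma is preserved when we increase
$\gamma$, so by $(\ast)$ we may suppose that $\delta(r_\alpha x) = Q_{\gamma+1, \kappa}b'$ with $b'$ a cell for
$y$. Using \eqref{eq:cellfor}, we find
\[
q_\kappa r_{\alpha+1}\phi_\alpha(x) = X_{\gamma+1, \kappa}\,q_{\gamma+1}b' = X_{\gamma+1,
\kappa}\,\phi_\gamma(X_{\alpha, \gamma}x) = X_{\alpha+1, \kappa}\,\phi_\alpha(x)\text,
\]
which completes the induction. Thus $q_\kappa r_\kappa = 1$, and so $q_\kappa r_{\kappa+1}$ is a left inverse
of $X_{\kappa, \kappa+1}$. It is also a right inverse, because for $x \in S(X_\kappa)$ equation
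\eqref{eq:compare} gives
\[
X_{\kappa, \kappa+1}\,q_\kappa r_{\kappa+1}\,\phi_\kappa(x) = X_{\kappa, \kappa+1}\,q_\kappa\,\delta(r_\kappa x) =
\phi_\kappa(q_\kappa r_\kappa x) = \phi_\kappa(x)\text.
\]
So the chain converges at $\kappa$, and the rest follows from Proposition~\ref{adjoint}.
\end{proof}

One cannot expect convergence any sooner. Let $\kappa$ be regular, and let $J$ consist of the
inclusions $\mu \to \mu + 1$ in $\Set$, for all cardinals $\mu < \kappa$. Then the free chain on $0 \to 1$
meets a new problem at every stage below $\kappa$.

Recall from \cite{Riehl} that an \defn{algebraic model structure} on a model category consists of
\nwfs's underlain by its (trivial cofibration, fibration) and (cofibration, trivial fibration)
systems, together with a morphism of \nwfs's from the first to the second.

\begin{Cor}\label{model}
Every cofibrantly generated model category, in the sense of \cite[\S 2.1]{Hovey}, admits an algebraic
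model structure. In particular, it has a cofibrant replacement comonad and a fibrant replacement
monad.
\end{Cor}
\begin{proof}
With Proposition~\ref{main} in hand, we can argue as in \cite{Riehl}. Let $I$ and $J$ be the generating
cofibrations and trivial cofibrations, and let $(\Ll, \Rr)$ be the \nwfs\ generated by $I$. Put $J' =
\{\lambda_j : j \in J\}$. Each $\lambda_j$ is a trivial cofibration by two-out-of-three, and has $j$ as a
retract, so $J'$ and $J$ generate the same \wfs\ and have the same domains. These domains are small
relative to $J$-cell, hence relative to all trivial cofibrations by \cite[Proposition
2.1.16]{Hovey}, and hence relative to $J'$-cell. So the free \nwfs\ on $J'$ exists. The cofree
$\Ll$-map structures on the elements of $J'$ induce a morphism from it to $(\Ll, \Rr)$.
\end{proof}

\section{A necessary and sufficient condition for convergence}\label{Sec:bounds}
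We now drop all smallness assumptions. The algebra $Q_\kappa$ of the last section had the special
feature that its chosen fillers were cells. A slight weakening of this property turns out to
characterise convergence.

\begin{Defn}
A \defn{cellular bound} of length $\nu$ for $f \colon X \to Y$ consists of
\begin{itemize}
\item a cell complex $X \to W$ of length $\nu$ over $Y$;
\item a factorisation $X \to V \to Y$ of $f$, with lifting data $\delta$ for $V \to Y$; and
\item a map $m \colon V \to W$ under $X$ and over $Y$,
\end{itemize}
such that, for each $x \in S(V)$, the map $m\,\delta(x)$ is the characteristic map of a cell of shape
$j_x$.
\end{Defn}

For instance, suppose that $W$ is a cell complex in which each problem is the image of one along which
a cell was attached. Then we may take $V = W$ and $m = 1$. This happens for $W = Q_\nu$ as soon as each
map from a domain of $J$ to this one object $Q_\nu$ factors, not necessarily uniquely, through an
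earlier stage.

\begin{Prop}\label{iff}
The free chain on $f$ converges if and only if $f$ has a cellular bound. If there is a bound of
length $\nu$, then the chain converges at the ordinal product $\nu \cdot \omega$.
\end{Prop}

The first half of the proof compares the chain with a shifted copy of itself, somewhat as Worrell
\cite{Worrell} does for final sequences of set functors. Example~\ref{ex:sharp} shows that $\nu \cdot
\omega$ is best possible.

\begin{proof}
Suppose that we are given a bound, and put $n = q_\nu m \colon V \to X_\nu$. If $m\,\delta(x)$ is the cell
$b_a$, then $a$ is attached along a problem with image $mx$, and so \eqref{eq:compare} gives $X_{\nu,
\nu+1}\,n\,\delta(x) = \phi_\nu(nx)$. By \eqref{eq:chain}, the maps
\[n_\alpha = X_{\nu, \nu+\alpha}\, n \colon V \to X_{\nu + \alpha}\]
therefore form a morphism from the constant algebraic chain on $V$ to the shifted algebraic chain
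$X_{\nu + \bullet}$. Let $r \colon X_\bullet \to V$ be the morphism given by Lemma~\ref{freechain}. The maps
$n_\alpha r_\alpha$ and the maps $X_{\alpha, \nu+\alpha}$ both form morphisms $X_\bullet \to X_{\nu+\bullet}$, and
they agree at $\alpha = 0$. Hence $n_\alpha r_\alpha = X_{\alpha, \nu+\alpha}$ for all $\alpha$.

Now take $\alpha = \nu \cdot \omega$, so that $\nu + \alpha = \alpha$. Then $n_\alpha r_\alpha$ and $n_{\alpha+1}r_{\alpha+1}$
are identities. As $r_{\alpha+1}X_{\alpha, \alpha+1} = r_\alpha$ and $X_{\alpha, \alpha+1}n_\alpha = n_{\alpha+1}$, the
map $n_\alpha r_{\alpha+1}$ is inverse to $X_{\alpha, \alpha+1}$.

For the converse, we make a subsequence of Quillen's sequence into an algebraic chain. For each
element $\xi$ of the large set $\colim_{\beta \in \On}S(Q_\beta)$, choose a representative $y_\xi \in
S(Q_{\beta_\xi})$. Define a continuous, strictly increasing function $\theta \colon \On \to \On$ with
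$\theta(0) = 0$ by taking $\theta(\alpha+1)$ so large that, for each $x \in S(Q_{\theta(\alpha)})$ with class
$\xi$, we have $\beta_\xi < \theta(\alpha+1)$, and $x$ and $y_\xi$ have the same image in
$S(Q_{\theta(\alpha+1)})$. This is possible because $S(Q_{\theta(\alpha)})$ is small. Put
\[Z_\alpha = Q_{\theta(\alpha)} \qquad \text{and} \qquad \phi_\alpha(x) = Q_{\beta_\xi+1,\,
\theta(\alpha+1)}\,\chi(y_\xi)\text.\]
The cell which we use depends only on the class of $x$, so \eqref{eq:chain} holds.
Lemma~\ref{freechain} gives a morphism $t \colon X_\bullet \to Z$ with $t_0 = 1_X$.

If the free chain converges at $\alpha$, we take $V = X_\alpha$ with $\delta = X_{\alpha,
\alpha+1}^{-1}\phi_\alpha$, together with $W = Z_{\alpha+1}$ and $m = t_{\alpha+1}X_{\alpha, \alpha+1}$. Then
$m\,\delta(x) = \phi_\alpha(t_\alpha x)$ is a cell of $W$ of shape $j_x$, as required.
\end{proof}

A cellular bound also tells us where to find the free algebra.

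\begin{Prop}\label{retract}
Suppose that $f$ has a cellular bound with cell complex $c \colon X \to W$, and let $(F \to Y, \delta)$ be
the free algebra on $f$. Let $p \colon W \to F$ be the cellular filler of the square formed by $X \to F$
and $W \to Y$. Then $p$ has a section $i$ under $X$, and the idempotent $ip$ sends each cell of $W$ to a
cell of the same shape.
\end{Prop}
\begin{proof}
Let $i$ be the composite of $m$ with the unique algebra morphism $F \to V$ under $X$ and over $Y$. For
each $x \in S(F)$, the map $i\,\delta(x)$ is a cell of shape $j_x$, and so \eqref{eq:cellular} gives
$p\,i\,\delta(x) = \delta(pix)$. Thus $pi$ is an algebra endomorphism of $F$ under $X$ and over $Y$, whence
$pi = 1$. By \eqref{eq:cellular} again, $p$ sends each cell to a chosen filler, which $i$ sends to a
cell of the same shape.
\end{proof}

\begin{Rk}
In the situation of Section~\ref{Sec:main}, we may take $V = W = Q_\kappa$. By naturality, $ip$ is then
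the cellular filler from the cell complex $Q_\kappa$ to the algebra $Q_\kappa$. So one obtains Garner's
factorisation from Quillen's by choosing a cell to solve each problem, and splitting the idempotent
which moves each cell in turn to the chosen one.
\end{Rk}

\section{Characterising the $\Ll$-maps}\label{Sec:char}
In this section, $(\Ll, \Rr)$ is the \nwfs\ cofibrantly generated by $J$. Each cell complex $c \colon X
\to W$ becomes an $\Ll$-map $(c, s_c)$ in the manner of \cite[\S 6]{Ga07}. Namely, each $W_\gamma \to
W_{\gamma+1}$ is a pushout of a coproduct of $\Ll$-maps, and we make $W_{0, \gamma}$ an $\Ll$-map by
composing at successor stages and by taking colimits in $\Lmap$ at limit stages. The squares $(1,
W_{\gamma, \gamma'}) \colon W_{0, \gamma} \to W_{0, \gamma'}$ are then morphisms of $\Ll$-maps.

We recall also the notion of retract equaliser from \cite[\S 6.1]{Ga07}. Suppose that we are given
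morphisms of $\Ll$-maps $u, v \colon g \to h$, together with morphisms $i \colon f \to g$, $p \colon g \to f$
and $q \colon h \to g$ of $\Ar \C$, such that
\begin{equation}\label{eq:contractible}
pi = 1, \qquad qu = 1, \qquad ui = vi \qquad \text{and} \qquad qv = ip\text.
\end{equation}
Then $f$ has a unique $\Ll$-map structure making $i$ a morphism of $\Ll$-maps. With this structure,
$f$ is called a \defn{retract equaliser} of $g$.

\begin{Prop}\label{characterise}
Suppose that the free chain on every map converges. Then:
\begin{enumerate}[(i)]
\item Each cofree $\Ll$-map is a retract in $\Lmap$ of a cell complex with the same domain.
\item The $\Ll$-maps are precisely the retract equalisers of cell complexes.
\end{enumerate}
\end{Prop}

For the proof, we need a way of recognising morphisms of $\Ll$-maps between cell complexes.

\begin{Lem}\label{cellmaps}
\begin{enumerate}[(i)]
\item The canonical filler of a square from a cell complex to an algebra is the cellular filler.
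\item Let $c \colon X \to W$ and $c' \colon X \to W'$ be cell complexes, and let $d \colon W \to W'$ be a map
under $X$ which sends each cell to a cell of the same shape. Then $(1, d)$ is a morphism of
$\Ll$-maps.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Let $\ell$ be the canonical filler, and let $a$ be a cell attached to $W_\gamma$. By (F1), the
restriction of $\ell$ to each $W_{\gamma'}$ is the canonical filler for $W_{0, \gamma'}$. By (F2), its
restriction to $W_{\gamma+1}$ is thus the canonical filler for $W_{\gamma, \gamma+1}$ which extends its
restriction to $W_\gamma$. The cell $a$ gives a morphism of $\Ll$-maps $j_a \to W_{\gamma, \gamma+1}$, and so
by (F1), $\ell b_a$ is the canonical filler for $j_a$. This is \eqref{eq:cellular}.

(ii) If $\ell$ is the cellular filler of a square out of $c'$, then $\ell d$ satisfies
\eqref{eq:cellular}, and so is the cellular filler of the composite square out of $c$. By (i) and (F3),
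$s_{c'}d$ is therefore the canonical filler of $(\lambda_{c'}, d) \colon c \to \rho_{c'}$. By (F1) and (F3),
so is $E(1, d)s_c$. Hence $s_{c'}d = E(1, d)s_c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{characterise}]
(i) Let $f \colon X \to Y$. By Propositions~\ref{iff} and~\ref{retract}, we have a cell complex $c \colon X
\to W$ with structure map $w \colon W \to Y$, and maps $i \colon Ef \to W$ and $p \colon W \to Ef$ under $X$
with $pi = 1$. By Lemma~\ref{cellmaps}(i),
\[p = \pi_f \cdot E(\lambda_f, w) \cdot s_c = \pi_f \cdot E(\lambda_f, 1) \cdot E(1, w) \cdot s_c = E(1, w) \cdot
s_c\text.\]
So $(1, p)$ is the morphism of $\Ll$-maps $(c, s_c) \to (\lambda_f, \sigma_f)$ which corresponds under
adjunction to $(1, w) \colon c \to f$. By Lemma~\ref{cellmaps}(ii), $(1, ip)$ is also a morphism of
$\Ll$-maps. Therefore
\[s_c \cdot i \cdot p = E(1, i) \cdot E(1, p) \cdot s_c = E(1, i) \cdot \sigma_f \cdot p\text.\]
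Cancelling the split epimorphism $p$, we see that $(1, i)$ is a morphism of $\Ll$-maps as well.

(ii) Retract equalisers of cell complexes are $\Ll$-maps by construction. Conversely, let $(f, s)$ be an
$\Ll$-map. Then $(1, s)$ is a morphism of $\Ll$-maps into $(\lambda_f, \sigma_f)$, and it has the retraction
$(1, \rho_f)$ in $\Ar \C$. Composing with the section from (i), we obtain a morphism of $\Ll$-maps from $f$
to a cell complex $c$ which has a retraction in $\Ar \C$. Let us rename this morphism $i$, and its
retraction $p$. Let $u, v \colon c \to h$ be the cokernel pair of $i$ in $\Lmap$. It is also the cokernel
pair in $\Ar \C$, and $ip \cdot i = i$, so there is a morphism $q \colon h \to c$ of $\Ar \C$ with $qu = 1$ and
$qv = ip$. Thus \eqref{eq:contractible} holds, and $(f, s)$ is a retract equaliser of $c$.
\end{proof}

We can even arrange that $h$ be a cell complex. We simply embed it in one, as we did $f$, and compose
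$u$ and $v$ with the embedding and $q$ with its retraction.

\section{Examples and counterexamples}\label{Sec:examples}
\subsection{The shape of the $\Ll$-maps}
Our first two examples show that the word ``retract'' cannot be removed from
Proposition~\ref{characterise}(i), nor the word ``equaliser'' from (ii). The third shows that
convergence cannot be weakened to the mere existence of the \nwfs

\begin{Ex}\label{ex:notcell}
Let $\C = \Ar \Set$. We view an object $M \to U$ as a set $M$ of elements, partitioned into fibres
indexed by $U$. Let $J$ consist of the evident maps
\[j_1 \colon (0 \to 1) \longrightarrow (1 \to 1) \qquad \text{and} \qquad j_2 \colon (2 \xrightarrow{\,1\,} 2)
\longrightarrow (2 \to 1)\text,\]
where $j_2$ is the identity on elements. Let $f$ be the map from $(0 \to 2)$ to the terminal object.

In an algebra over the terminal object, each fibre has a chosen element, and any two elements lie in
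the same fibre. So the free algebra on $f$ is $(1 \to 1)$, and $\lambda_f \cong f$. But $f$ underlies no
cell complex. For cell complexes are injective on elements, so each stage of one presenting $f$ would
have at most one element. Cells of shape $j_2$ would then have no effect, and the two fibres would
never be merged.
\end{Ex}

\begin{Ex}
Let $\C = \Set \times \Set$, and let $J$ consist of the map $j \colon (2, 1) \to (1, 2)$ whose second
component is the inclusion $\{0\} \subset \{0, 1\}$. Attaching two cells to $(2, 1)$ along the identity
gives a cell complex $(2, 1) \to (1, 3)$, and $j$ maps into this in two ways. The map $e \colon (2, 1) \to
(1, 1)$ is the equaliser of this pair, which is contractible, and so $e$ is an $\Ll$-map.

We claim that $e$ is not a retract in $\Lmap$ of a cell complex. Equip $g \colon (1, 2) \to (1, 1)$ with
the lifting data which always sends the point $1$ of the second component to $1$. The square $e \to g$
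which picks out the point $0$ has a unique filler, and this misses $1$. If a cell complex $c$ has a
morphism of $\Ll$-maps to $e$, then by (F1) the cellular filler of $c \to g$ misses $1$ as well. So $c$
has no cells and is invertible, which $e$ is not.
\end{Ex}

\begin{Ex}
Let $\C_0$ be the following category. An object is a set with a subset of \emph{marked} elements, an
ordinal $\gamma$, and constants $(c_\alpha)_{\alpha \leqslant \gamma}$ of which the last, $c_\gamma$, is unmarked.
Morphisms exist only when $\gamma \leqslant \gamma'$, and are the functions which preserve marks and
constants. To form a colimit, let $\gamma$ be the supremum of the ordinals involved, glue the sets
together, and identify constants of the same name. Then adjoin a new $c_\gamma$ if there is none, or a
new $c_{\gamma+1}$ if $c_\gamma$ is marked. Let $\C$ be $\C_0$ with a new terminal object $\infty$ freely
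adjoined. It is cocomplete, and $\C_0$ is closed in it under colimits.

Let $J$ consist of the map which marks $x$ in the unmarked object $\{c_0, x\}$. This map is epic, so
$\ro J$ is a full subcategory of $\Ar \C$. Its objects are $1_\infty$ and the maps of $\C_0$ which reflect
marks. The free algebra on $X \to \infty$ is thus $1_\infty$. For $f \colon X \to Y$ in $\C_0$, let $\gamma$ be the
least ordinal $\geqslant \gamma_X$ for which $c_\gamma$ is unmarked in $Y$. We obtain the free algebra by
adjoining new constants to $X$ up to $c_\gamma$, and marking everything whose image in $Y$ is marked.

So the \nwfs\ exists, and $X \to \infty$ is an $\Ll$-map for each $X \in \C_0$. Yet it is not a retract of a
cell complex even in $\Ar \C$, since cell complexes never leave $\C_0$.
\end{Ex}

\subsection{The smallness hypothesis}
The remaining examples all come from one comma construction. Given a complete and cocomplete category
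$\K$ and any functor $G \colon \K \to \Set$, let $\C$ have as objects the triples $(Z \in \K,\ P \in \Set,\ \xi
\colon GZ \to P)$. Limits in $\C$ are computed componentwise. The colimit of a diagram $(Z_i, P_i,
\xi_i)$ has $Z = \colim Z_i$, whilst its $P$ is the pushout of
\[\colim P_i \longleftarrow \colim GZ_i \longrightarrow GZ\text.\]
The projection $\C \to \K$ has the left adjoint $HZ = (Z, GZ, 1)$, and the object $A = (0, G0 + 1,
\mathrm{in}_1)$ represents $P$. So \emph{$\C(A, \thg)$ preserves a colimit whenever $G$ preserves its
projection to $\K$.}

For the next three examples we take $\K = \Ar \Set$, with objects written $M \to U$ as before, and put
\[G(M \to U) = \sum_{u \in U}\Pow(M_u)\text,\]
where $\Pow$ is the covariant power set functor. This $G$ preserves coproducts, and hence colimits of
continuous chains of coproduct injections. We write $I = (0 \to 1)$ and $B = (1 \to 1)$, so that $HI$
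represents $U$ and $HB$ represents $M$.

\begin{Ex}[Proposition~\ref{main} covers new cases]
Let $J$ consist of the injection $A \to A + HB$ and the codiagonal $\nabla \colon A + A \to A$. Cell
complexes project to coproduct injections in $\K$, so $J$ is $\kappa$-small for cell complexes for every
limit ordinal $\kappa$.

However, $\C(A, \thg)$ does not preserve the colimit of the chain of split monomorphisms $H(\alpha \to 1)$,
for $0 < \alpha < \kappa$. Now for any cowellpowered factorisation system $(\E, \M)$ on $\C$, the maps in
$\E$ are epic: otherwise the $n$-fold pushouts of one of them with itself, as $n$ ranges over all
cardinals, would contradict cowellpoweredness. So $\M$ contains the split monomorphisms, and neither
hypothesis of \cite{Ga07, Ga09} holds.

Nor is there a suitable backdrop in the sense of \cite{CS}. This would be a subcategory $\M$, closed
under pushout and under composites of chains shorter than $\kappa$, for whose $\kappa$-chains $A$ is small.
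It would contain each map $Kg = \sum_{x \in S_g}j_x$, and the pushout-corner map of $K$ applied to any
square with components in $\M$. From $K\nabla$ we find that $\nabla \in \M$. From the square $(\nabla, 1) \colon
(A + A \to 1) \to (A \to 1)$ we then find that $\M$ contains the sum of $1_{A+A}$ and the codiagonal of
$HB$. Hence it contains each map $H(M \to 1) \to H(M' \to 1)$ which identifies two elements. But
$\C(A, \thg)$ does not preserve the colimit of the chain which collapses the set $\kappa$ to a point one
element at a time, since the subsets $\{0\}$ and $\kappa$ are identified only in the colimit.
\end{Ex}

We next use the classical fact that there is no weakly initial $\Pow$-algebra. Indeed, in any algebra
$\mu \colon \Pow M \to M$, the elements $m_\alpha = \mu\{m_\beta : \beta < \alpha\}$ must eventually repeat. They are
preserved by homomorphisms, and there are algebras in which they stay distinct for as long as we
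please.

\begin{Ex}[Cellular factorisations are not enough]
Let $J$ consist of the map $A + HI \to A + HB$ induced by $I \to B$. Attaching a cell adds one element to a
fibre. Given $f \colon X \to Y$, attach a cell for each index $u$ of $X$ and each element of $Y$ over $f(u)$,
using $\xi(u, \varnothing)$ as the required point of $P$. This factorises $f$ as a cell complex followed by a
map which is surjective on each fibre, and so has the right lifting property. Thus $J$ generates a
\wfs, all of whose left maps are retracts of cell complexes.

On the other hand, lifting data for a map to $1$ assigns an element $\delta(p, u) \in M_u$ to each $p \in P$
and $u \in U$. This makes each $M_u$ a $\Pow$-algebra, by $T \mapsto \delta(\xi(u, T), u)$. Conversely, each
$\Pow$-algebra $N$ gives lifting data for $H(N \to 1) \to 1$. In a free algebra on $HI \to 1$, the fibre
picked out by $HI$ would therefore be a weakly initial $\Pow$-algebra. So there is no \nwfs\ cofibrantly
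generated by $J$.
\end{Ex}

\begin{Ex}[Categories of generators]
Consider the category of generators with the two objects $0 \to HI$ and $A \to A + HB$, and with one
non-identity arrow from the first to the second, induced by $I \to B$. As in \cite{Ga09}, lifting data
is now required to be natural in this arrow. For a map to $1$, it amounts to an index $u \in U$ and a
function $P \to M_u$. Just as before, a free algebra on $0 \to 1$ would give a weakly initial
$\Pow$-algebra, and so these generators cofibrantly generate no \nwfs

Nonetheless, Quillen's hypothesis holds in a strong form. Each split epimorphism carries natural
lifting data. So any map $X \to Y$ which lifts against all algebras is a retract of $X \to X + Y$, and
therefore projects to a coproduct injection in $\K$. The domains $0$ and $A$ are thus small relative to
\emph{all} such maps.
\end{Ex}

Finally, we show that the estimate in Proposition~\ref{iff} is attained for every $\nu \geqslant 1$.

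\begin{Ex}\label{ex:sharp}
Let $\K$ be the product of $\Set$ with the poset $[0, \nu]$. Let $G(M, \nu)$ be $\Pow M$ with all subsets
having at most one element identified to a point $\ast$. For $t < \nu$, let $G(M, t)$ be the same set with
an extra point $\bullet$, which is sent to $\ast$ when $t$ reaches $\nu$. Let $J$ consist of $A \to A + H(1, 0)$
and the maps $H(0, t) \to H(0, t+1)$ for $t < \nu$, and let $f$ be the map $H(0, 0) \to 1$.

Attach one cell of the first kind along $\ast$ and, at each stage $t < \nu$, the cell $H(0, t) \to H(0,
t+1)$. This yields a complex $H(1, \nu)$ of length $\nu$ in which every problem is solved by a cell, and so
a cellular bound. By Proposition~\ref{retract}, the free algebra is a retract of $H(1, \nu)$.

The free chain is $X_\gamma = H(M_\gamma, \min(\gamma, \nu))$, where $M_0$ is empty, $M_{\gamma+1} = G(M_\gamma,
\min(\gamma, \nu))$, and colimits are taken at limit stages. It will suffice to show that $M_\gamma$ has at
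least two elements when $0 < \gamma < \nu \cdot \omega$. Put $z_0 = \bullet \in M_1$, and for $\beta > 0$ let $z_\beta
\in M_{\beta+1}$ be the class of the whole set $M_\beta$. We claim that $z_\beta$ and $\ast$ have distinct
images in $M_\gamma$ whenever $\beta < \gamma \leqslant \nu + \beta$. This is enough, since each $\gamma$ with $0 <
\gamma < \nu \cdot \omega$ lies in such an interval.

We argue by induction on $\beta$, and need only treat successors $\gamma = \gamma' + 1$. For $\beta = 0$ the
claim holds because $\gamma' < \nu$. For $\beta > 0$, we have $\beta \leqslant \gamma' \leqslant \nu + \beta'$ for some
$\beta' < \beta$. So $z_{\beta'}$ and $\ast$ have distinct images in $M_{\gamma'}$. Both come from $M_\beta$, whose
image in $M_{\gamma'}$ therefore has at least two elements. This says exactly that $z_\beta \neq \ast$ in
$M_{\gamma}$.
\end{Ex}

\begin{thebibliography}{99}
\small
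\bibitem{At12} T.~Athorne, The coalgebraic structure of cell complexes, \emph{Theory Appl. Categ.} 26
(2012), 304--330.

\bibitem{At14} T.~Athorne, \emph{Coalgebraic cell complexes}, PhD thesis, University of Sheffield, 2014.

\bibitem{vdB} B.~van den Berg, Initial algebras from constructive ordinals, arXiv:2607.25460.

\bibitem{BBS} B.~van den Berg, J.~Bourke and P.~Seip, A constructive approach to the
double-categorical small object argument, arXiv:2512.11692.

\bibitem{BR} A.~J.~Blumberg and E.~Riehl, Homotopical resolutions associated to deformable
adjunctions, arXiv:1208.2844.

\bibitem{Bourke} J.~Bourke, Equipping weak equivalences with algebraic structure, arXiv:1712.02523.

\bibitem{BG} J.~Bourke and R.~Garner, Algebraic weak factorisation systems I: accessible AWFS,
\emph{J. Pure Appl. Algebra} 220 (2016), 108--147.

\bibitem{CS} E.~Cavallo and C.~Sattler, The algebraic small object argument as a saturation,
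arXiv:2506.02759.

\bibitem{Ga07} R.~Garner, Cofibrantly generated natural weak factorisation systems,
arXiv:math/0702290.

\bibitem{Ga09} R.~Garner, Understanding the small object argument, \emph{Appl. Categ. Structures} 17
(2009), 247--285.

\bibitem{GT} M.~Grandis and W.~Tholen, Natural weak factorization systems, \emph{Arch. Math. (Brno)} 42
(2006), 397--408.

\bibitem{Hovey} M.~Hovey, \emph{Model categories}, Mathematical Surveys and Monographs 63, American
Mathematical Society, 1999.

\bibitem{Kelly} G.~M.~Kelly, A unified treatment of transfinite constructions for free algebras, free
monoids, colimits, associated sheaves, and so on, \emph{Bull. Austral. Math. Soc.} 22 (1980), 1--83.

\bibitem{KR} V.~Koubek and J.~Reiterman, Categorical constructions of free algebras, colimits, and
completions of partial algebras, \emph{J. Pure Appl. Algebra} 14 (1979), 195--231.

\bibitem{MRV} M.~Makkai, J.~Rosick\'y and L.~Vok\v{r}\'{\i}nek, On a fat small object argument,
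\emph{Adv. Math.} 254 (2014), 49--68.

\bibitem{Nikolaus} T.~Nikolaus, Algebraic models for higher categories, arXiv:1003.1342.

\bibitem{Quillen} D.~G.~Quillen, \emph{Homotopical algebra}, Lecture Notes in Mathematics 43,
Springer, 1967.

\bibitem{Riehl} E.~Riehl, Algebraic model structures, \emph{New York J. Math.} 17 (2011), 173--231.

\bibitem{Worrell} J.~Worrell, On the final sequence of a finitary set functor, \emph{Theoret. Comput.
Sci.} 338 (2005), 184--199.
\end{thebibliography}

\end{document}
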